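\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[A short proof of growth tightness]{A short proof of growth
tightness for groups with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Yang's theorem that a
geometric action of a non-elementary group $G$ with a contracting
element is growth tight. For an infinite normal subgroup $\Gamma$, we
construct a single map $G/\Gamma\times G\to G$ that has uniformly
finite fibers and adds lengths up to a constant. The Poincar\'e series
of $G$ cancels from the resulting inequality, and an explicit growth
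gap follows. The proof needs no admissible paths, no projection
complexes and no contracting element inside $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Growth tightness, a notion due to Grigorchuk and de la Harpe
\cite{GriH}, asks that the exponential growth rate of a group drop
whenever an infinite normal subgroup is killed. It was first studied
for word metrics, and it makes sense for any proper action.

Let $G$ act by isometries on a geodesic metric space $(Y,d)$. Fix
$o\in Y$, and write $|g|=d(o,go)$ and $B(r)=\{g\in G: |g|\le r\}$. The
action is \textit{proper} if every $B(r)$ is finite, and
\textit{geometric} if it is also cocompact. The \textit{growth rate} of
a subset $A\subset G$ is
$$
\delta_A=\limsup_{r\to\infty} r^{-1}\ln\sharp\bigl(A\cap B(r)\bigr).
$$
It is independent of $o$. For a proper action it does not matter whether
one counts group elements or orbit points, since stabilizers are finite.
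If $\Gamma$ is a normal subgroup, then $\bar G=G/\Gamma$ acts on
$Y/\Gamma$ with the metric
$\bar d(\Gamma x,\Gamma y)=d(\Gamma x,\Gamma y)$. We write
$\delta_{\bar G}$ for the growth rate of this action.

\begin{defn}
The action of $G$ on $Y$ is \textit{growth tight} if
$\delta_{G/\Gamma}<\delta_G$ for every infinite normal subgroup $\Gamma$
of $G$.
\end{defn}

This property was established by Arzhantseva--Lysenok \cite{AL} for
hyperbolic groups, by Sambusetti \cite{Sam} for free products, by
Dal'Bo--Peign\'e--Picaud--Sambusetti \cite{DPPS} for a class of Kleinian
groups, and by Sabourau \cite{Sab} for geometric actions on hyperbolic
spaces. Our purpose is to reprove the following result of Yang
\cite[Theorem 1.3]{Y1}, obtained independently by
Arzhantseva--Cashen--Tao \cite{ACT}. Here \textit{non-elementary} means
not virtually cyclic, and contracting elements are defined in Section
\ref{SecContr}.

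\begin{thm}\label{tight}
Every geometric action of a non-elementary group on a geodesic metric
space with a contracting element is growth tight.
\end{thm}

As explained in \cite{Y1}, the theorem covers CAT(0) actions with a
rank-1 element, and all word metrics on groups with non-trivial Floyd
boundary, among them the non-elementary relatively hyperbolic groups.

Several proofs are known. Those in \cite{Y1} and \cite{ACT} find a
contracting element in $\Gamma$, use it to embed a free product of sets
in $G$, and apply a gap criterion from \cite{DPPS}. The embedding is
verified with admissible paths in \cite{Y1}, and with the quasi-trees of
\cite{BBF} in \cite{ACT}. In \cite{Y2}, Yang deduces the theorem from a
growth gap for barrier-free elements, proved by iterating an extension
lemma. Ding and Yang \cite{DY1} treat confined subgroups by inserting
elements at linearly many places along a geodesic. They have recently
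proved growth tightness for all word metrics on acylindrically
hyperbolic groups \cite{DY2}. These three later papers also rely on
admissible paths, and the last one uses projection complexes as well.
All of these arguments, several of which prove more than Theorem
\ref{tight}, must control the geometry of products with arbitrarily many
factors.

Our proof needs the geometry of products of five factors only. Let $A$ be
a set of shortest coset representatives for $\Gamma$, and let $w$ be
\textit{any} long element of $\Gamma$. We consider the map
$$
\Phi: A\times G\to G,\qquad \Phi(a,g)=a\,f\,w\,f'\,g,
$$
where $f,f'$ are taken from a fixed finite set so that geodesics from $o$
to $\Phi(a,g)o$ pass near $ao$ and $afwo$. Such a geodesic is almost
minimizing in $Y/\Gamma$ until it comes near $ao$, and it ceases to be so
while it crosses $w$. Hence $\Phi(a,g)$ determines $a$ up to boundedly
many choices. For the Poincar\'e series this gives
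$$
\Theta_A(s)\,\Theta_G(s)\le \mathrm{const}\cdot\Theta_G(s)
$$
as $s$ decreases to $\delta_G$. So $\Theta_A$ stays bounded near
$\delta_G$, whereas it blows up at $\delta_{\bar G}$.

Much of this is borrowed. The use of shortest representatives, and of the
divergence of their Poincar\'e series, comes from \cite{Sam,DPPS}. That
shortest representatives cannot follow a long element of $\Gamma$ is the
observation behind \cite[Corollary 4.6]{Y2}. Lemmas \ref{entry} and
\ref{indep} are standard facts, cf.\ \cite{BF,ACT,Y1}. Lemma \ref{ext} is
a form of the extension lemma of \cite{AL,Y2}, for which we give a direct
proof. The simplification comes from letting the second variable of
$\Phi$ range over all of $G$. The series of $G$ then cancels, much as in
Kraft's inequality for prefix codes, and nothing has to be iterated. No
result from the literature is used in the proofs.

The paper is organized as follows. Section \ref{SecContr} contains the
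one fact about contracting sets that we need, and Section \ref{SecGroups}
derives the extension lemma from it. Section \ref{SecGap} gives the gap
criterion. In Section \ref{SecProof} we bound the fibers of $\Phi$ and
conclude.

\section{Contracting sets}\label{SecContr}

\subsection{Notations and conventions}
Throughout, $G$ is non-elementary and acts geometrically on $Y$. The
closed $r$-neighborhood of $X\subset Y$ is denoted by $N_r(X)$. If $p,q$
lie on a given geodesic, then $[p,q]$ is the subsegment between them.

\subsection{Contracting subsets}
\begin{defn}
A subset $X\subset Y$ is \textit{$C$-contracting}, where $C>0$, if the
following holds for every geodesic segment $\gamma$ with
$d(\gamma,X)\ge C$: the set of points of $X$ that are nearest to some
point of $\gamma$ has diameter at most $C$. An element $h\in G$ of
infinite order is \textit{contracting} if some orbit of
$\langle h\rangle$ is $C$-contracting for some $C$.
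\end{defn}

\begin{rem}
The definition in \cite{Y1} imposes such a bound for almost nearest
points, and for a class of quasigeodesics that includes all geodesics. It
therefore implies the condition above. Infinite order is tacitly assumed
there, since every bounded set is contracting.
\end{rem}

Fix a contracting element $h$, put $H=\langle h\rangle$, and choose the
basepoint $o$ so that $X=Ho$ is $C$-contracting. By properness, every
point of $Y$ has a nearest point in $X$. Moreover $H$ acts freely on $Y$,
because it is torsion-free and stabilizers are finite. Choosing a nearest
point for one point in each $H$-orbit, we obtain an $H$-equivariant map
$\pi:Y\to X$ with $d(y,\pi(y))=d(y,X)$.

\begin{lem}\label{entry}
Let $\gamma$ be a geodesic from $x$ to $y$, and suppose that
$d(\pi(x),\pi(y))>C$. Then $\gamma$ has a subsegment
$[p,q]\subset N_{3C}(X)$ with $d(p,\pi(x))\le 2C$ and
$d(q,\pi(y))\le 2C$.
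\end{lem}

\begin{proof}
By contraction, $\gamma$ meets $N_C(X)$. Let $p$ and $q$ be its first and
last points there. Either $p=x$ or $d([x,p],X)\ge C$. In both cases
$d(\pi(x),\pi(p))\le C$, so $d(p,\pi(x))\le 2C$. The same argument
applies to $q$.

A point of $[p,q]$ outside $N_C(X)$ lies on a subsegment $[p',q']$ with
endpoints in $N_C(X)$ and $d([p',q'],X)\ge C$. The length of this
subsegment is at most
$$
d(p',\pi(p'))+d(\pi(p'),\pi(q'))+d(\pi(q'),q')\le 3C,
$$
so it is contained in $N_{3C}(X)$.
\end{proof}

\section{Groups with a contracting element}\label{SecGroups}

\subsection{A ping-pong configuration}
The next lemma is the only place where we use that $G$ is non-elementary.

\begin{lem}\label{indep}
There is $k\in G$ such that $N_{3C}(X)\cap N_{3C}(kX)$ is bounded.
\end{lem}

\begin{proof}
Call an element $b$ of the finite set $B(6C)$ \textit{exceptional} if
$h^ib=bh^j$ for some $(i,j)\ne(0,0)$. In that case $j\neq0$, and $HbH$ is
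the union of the cosets $Hbh^l$ with $0\le l<|j|$. Since $H$ has infinite
index, we can choose $k$ outside $HbH$ for every exceptional $b$.

A point of $N_{3C}(X)\cap N_{3C}(kX)$ is within $3C$ of $h^io$ and of
$kh^jo$ for some $i,j$. Then $k=h^ibh^{-j}$ with $b\in B(6C)$. This $b$
is not exceptional, so it determines the pair $(i,j)$. Thus only finitely
many $i$ occur.
\end{proof}

After the following lemma, the contracting property will not be used
again.

\begin{lem}\label{pingpong}
There are subsets $V\subset W$ of $Y$, elements $k,t\in G$ and a constant
$\rho>0$ such that
\begin{enumerate}
\item $V\cup kV=Y$;
\item the sets $W$, $tW$, $t^2W$ are pairwise disjoint;
\item every geodesic from a point of $V$ to a point outside $W$ passes
within $\rho$ of $o$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ from Lemma \ref{indep}. Choose $T\ge|k|+2C$ so that
$N_{3C}(X)\cap N_{3C}(kX)$ lies in the open ball of radius $T$ about $o$.
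Put $K=T+|k|+2C$ and
$$
V=\{y: d(o,\pi(y))\le K\},\qquad W=\{y: d(o,\pi(y))\le K+C\}.
$$

(1) Suppose that $y\notin V\cup kV$, and let $\gamma$ be a geodesic from
$o$ to $y$. For $u\in\{1,k\}$, the geodesic $u^{-1}\gamma$ runs from
$x=u^{-1}o$ to $y'=u^{-1}y\notin V$. As $d(x,o)\le|k|$, we have
$$
d(x,\pi(x))\le |k|\le T-2C,\qquad d(x,\pi(y'))>K-|k|=T+2C.
$$
So Lemma \ref{entry} applies to $u^{-1}\gamma$, and gives a subsegment
$[p,q]\subset N_{3C}(X)$ with $d(x,p)\le T<d(x,q)$. Hence the point of
$\gamma$ at distance $T$ from $o$ lies in $N_{3C}(uX)$, both for $u=1$
and for $u=k$. This contradicts the choice of $T$.

(2) By properness there is $t\in H$ with $|t|,|t^2|>2(K+C)$. By
equivariance, $\pi(t^iW)$ lies in the closed ball of radius $K+C$ about
$t^io$. For $i=0,1,2$ these balls are pairwise disjoint.

(3) If $x\in V$ and $y\notin W$, then $d(\pi(x),\pi(y))>C$. By Lemma
\ref{entry}, we may take $\rho=K+2C$.
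\end{proof}

\begin{cor}\label{positive}
We have $\delta_G>0$.
\end{cor}

\begin{proof}
Let $Z=Y\setminus V$. By (1), $k^{-1}Z\subset V$. By (2), $tV$ and $t^2V$
are disjoint non-empty subsets of $Z$. So $tk^{-1}$ and $t^2k^{-1}$ send
$Z$ into disjoint subsets of $Z$. The $2^n$ positive words of length $n$
in these two elements therefore represent distinct elements of $G$.
\end{proof}

\subsection{An extension lemma}
Let $F=\{ut^i: u\in\{1,k\},\ 0\le i\le 2\}$, a set of at most six
elements. Fix $R\ge\rho+|k|$ with $F\subset B(R)$.

\begin{lem}\label{ext}
For any $a,w,g\in G$ there are $f,f'\in F$ such that every geodesic from
$o$ to $afwf'go$ passes within $R$ of $ao$ and within $R$ of $afwo$.
\end{lem}

\begin{proof}
By Lemma \ref{pingpong}(2), for each $y\in Y$ at most one of the points
$y$, $ty$, $t^2y$ lies in $W$. So we can choose first $j$ and then $i$ in
$\{0,1,2\}$ such that
$$
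t^jgo\notin W,\qquad t^iwt^jgo\notin W,\qquad t^iwkt^jgo\notin W.
$$
By Lemma \ref{pingpong}(1), we can then choose first $u$ and then $v$ in
$\{1,k\}$ such that
$$
(au)^{-1}o\in V,\qquad (aut^iwv)^{-1}o\in V.
$$
Put $f=ut^i$ and $f'=vt^j$. Each of the two factorizations
$$
afwf'g=(au)\cdot(t^iwvt^jg)=(afwv)\cdot(t^jg)
$$
has the form $b\cdot c$ with $b^{-1}o\in V$ and $co\notin W$. If $\gamma$
is a geodesic from $o$ to $bco$, then $b^{-1}\gamma$ joins $b^{-1}o$ to
$co$. So $\gamma$ passes within $\rho$ of $bo$, by Lemma
\ref{pingpong}(3). Finally, $auo$ is within $|k|$ of $ao$, and $afwvo$ is
within $|k|$ of $afwo$.
\end{proof}

\section{A critical gap criterion}\label{SecGap}

\subsection{Poincar\'e series}
Let $\Gamma$ be a normal subgroup of $G$, and $\bar G=G/\Gamma$. In each
coset of $\Gamma$ choose one element $a$ with $|a|$ minimal, and let $A$
be the set of chosen elements. Then
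\begin{equation}\label{minimal}
|a|=d(ao,\Gamma o)\qquad\text{for all } a\in A.
\end{equation}
Thus $\beta(r):=\sharp(A\cap B(r))$ is the number of cosets that meet
$B(r)$, and $\delta_{\bar G}=\delta_A\le\delta_G$. For $s>0$, the
Poincar\'e series of $A$ is
\begin{equation}\label{series}
\Theta_A(s)=\sum_{a\in A}e^{-s|a|}=s\int_0^\infty\beta(r)e^{-sr}\,dr.
\end{equation}
It is finite for $s>\delta_A$. The trivial subgroup gives the series
$\Theta_G$.

By cocompactness, there is $D>0$ such that every point of $Y$ is within
$D$ of a point of $Go$. The following is the usual submultiplicativity
argument.

\begin{lem}\label{submult}
For every $r>0$ we have $\beta(r+2D)\ge e^{\delta_{\bar G}r}$. In
particular, taking $\Gamma$ trivial, $\delta_G<\infty$.
\end{lem}

\begin{proof}
Let $g\in B(nr)$. Cut a geodesic from $o$ to $go$ into $n$ equal pieces,
and replace each cut point by a point of $Go$ within distance $D$. This
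writes $g$ as a product of $n$ elements of $B(r+2D)$. Passing to
$\bar G$, we get $\beta(nr)\le\beta(r+2D)^n$. Since $\beta$ is
non-decreasing, letting $n\to\infty$ gives
$\delta_{\bar G}\,r\le\ln\beta(r+2D)$.
\end{proof}

\subsection{The criterion}
\begin{lem}\label{gap}
Suppose that there are constants $L,M$ and a map $\Phi:A\times G\to G$
such that $|\Phi(a,g)|\le|a|+|g|+L$ for all $(a,g)$, and every fiber of
$\Phi$ has at most $M$ elements. Then
$$
\delta_G-\delta_{\bar G}\ \ge\ M^{-1}\,\delta_G\,e^{-\delta_G(L+2D)}.
$$
\end{lem}

\begin{proof}
Let $s>\delta_G$. The two hypotheses give
$$
e^{-sL}\,\Theta_A(s)\,\Theta_G(s)\le
\sum_{(a,g)\in A\times G}e^{-s|\Phi(a,g)|}\le M\,\Theta_G(s).
$$
Since $0<\Theta_G(s)<\infty$, it follows that $\Theta_A(s)\le Me^{sL}$.
On the other hand, (\ref{series}) and Lemma \ref{submult} give
$$
\Theta_A(s)\ge s\int_{2D}^\infty e^{\delta_{\bar G}(r-2D)}e^{-sr}\,dr
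=\frac{s\,e^{-2Ds}}{s-\delta_{\bar G}}.
$$
Hence $s-\delta_{\bar G}\ge M^{-1}s\,e^{-s(L+2D)}$. Now let $s$ decrease
to $\delta_G$.
\end{proof}

\section{Proof of Theorem \ref{tight}}\label{SecProof}

Let $\Gamma$ be an infinite normal subgroup, and let $A$ be as in Section
\ref{SecGap}. By properness, there is $w\in\Gamma$ with $|w|>8R$.

\subsection{A map with bounded fibers}
For each $(a,g)\in A\times G$, choose $f,f'\in F$ by applying Lemma
\ref{ext} to $a,w,g$, and set
$$
\Phi(a,g)=afwf'g.
$$

\begin{prop}\label{fibers}
Every fiber of $\Phi$ has at most $36\cdot\sharp B(2|w|+8R)$ elements.
\end{prop}

\begin{proof}
Consider the function
$$
\varphi(y)=d(y,o)-d(y,\Gamma o),\qquad y\in Y.
$$
It is non-negative and $2$-Lipschitz, and it vanishes at $o$. By
(\ref{minimal}), it also vanishes on $Ao$. It is non-decreasing along
every geodesic issuing from $o$, because the first term grows at unit
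speed and the second is $1$-Lipschitz.

Fix $c\in G$ and a geodesic $\gamma$ from $o$ to $co$. Let $m$ be the
last point of $\gamma$ with $\varphi(m)\le 2R$.

\begin{claim}
If $\Phi(a,g)=c$, then $d(ao,m)\le|w|+4R$.
\end{claim}

Indeed, write $c=afwf'g$ as in the definition of $\Phi$. By Lemma
\ref{ext}, there are $p,q\in\gamma$ with $d(p,ao)\le R$ and
$d(q,afwo)\le R$. Since $d(ao,afwo)=|fw|$ and $|f|\le R$, we have
\begin{equation}\label{far}
|w|-3R\le d(p,q)\le|w|+3R.
\end{equation}
As $\Gamma$ is normal, $afw\in\Gamma af$. So
$d(afwo,\Gamma o)=d(afo,\Gamma o)$, and this number differs from
$d(ao,\Gamma o)$ by at most $R$. Therefore
\begin{equation}\label{near}
|d(p,\Gamma o)-d(q,\Gamma o)|\le 3R.
\end{equation}
Both points lie on $\gamma$, so $|d(p,o)-d(q,o)|=d(p,q)$. Now (\ref{far})
and (\ref{near}) yield
$$
|\varphi(p)-\varphi(q)|\ge|w|-6R>2R.
$$
But $\varphi(p)\le\varphi(ao)+2R=2R$ and $\varphi(q)\ge0$, so we must
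have $\varphi(q)>2R$. By monotonicity, $m$ lies on $[p,q]$. Thus
$d(ao,m)\le R+d(p,q)\le|w|+4R$, which proves the Claim.

The point $m$ was chosen independently of $(a,g)$. So any two pairs
$(a,g)$ and $(a',g')$ in $\Phi^{-1}(c)$ satisfy
$a^{-1}a'\in B(2|w|+8R)$. This leaves at most $\sharp B(2|w|+8R)$
possibilities for $a$. There are at most $36$ possibilities for $(f,f')$,
and $a,f,f',c$ determine $g$.
\end{proof}

\subsection{End of the proof}
The triangle inequality gives $|\Phi(a,g)|\le|a|+|g|+|w|+2R$. By
Proposition \ref{fibers} and Lemma \ref{gap},
$$
\delta_G-\delta_{\bar G}\ \ge\
\frac{\delta_G\;e^{-\delta_G(|w|+2R+2D)}}{36\cdot\sharp B(2|w|+8R)}.
$$
The right-hand side is positive, since $0<\delta_G<\infty$ by Corollary
\ref{positive} and Lemma \ref{submult}. This proves Theorem \ref{tight}.
\qed

\begin{rem}
The constants $R$ and $D$ do not depend on $\Gamma$, so the bound above
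depends on $\Gamma$ only through $|w|$. Cocompactness was used only in
Lemma \ref{submult}. For any proper action of a non-elementary group with
a contracting element and $\delta_G<\infty$, the same argument shows that
$\Theta_A(\delta_G)<\infty$.
\end{rem}

\end{document}
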